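\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Pdet}{\mathrm{Pdet}}
\newcommand{\Mt}{\mathrm{M}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\triv}{\{1\}}
\newcommand{\grp}[1]{\langle #1 \rangle}

\begin{document}

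\title{A short classification of the finite block-faithful\\ $2$-by-block-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group that preserves a partition into blocks is \textbf{$2$-by-block-transitive} if it has just one orbit on ordered pairs of points from different blocks. Reid classified the finite groups of this kind that permute the blocks faithfully.

We give a short proof of his classification, with no machine computation. It rests on one observation: in every conjugacy class, the number of elements carrying one given block to another is a multiple of the block size.
\end{abstract}

\section{Introduction}

We write $G(x_1,\dots,x_k)$ for the subgroup of $G$ fixing each of $x_1,\dots,x_k$. Suppose that $G \le \Sym(\Omega)$ preserves a partition $\Omega_0$ of $\Omega$ into at least $k$ \textbf{blocks}, and let $[\omega]$ be the block of $\omega$. A tuple of points is \textbf{distant} if its entries belong to different blocks. Following Reid \cite{Reid}, we call $G$ \textbf{$k$-by-block-transitive} if the distant $k$-tuples form one orbit, and \textbf{block-faithful} if $G$ is faithful on $\Omega_0$. A group with both properties is $k$-transitive on $\Omega_0$. The problem is therefore to decide, for each known multiply transitive group, which subgroups of a point stabilizer can serve as $G(\omega)$.

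This problem was solved for finite groups in \cite{Reid}. The results in this introduction are due to Reid, and our purpose is to give a simpler proof of them. For $k \ge 3$ the answer is as follows.

\begin{thm}\label{thm:three}
If $k \ge 3$, then the blocks of a finite block-faithful $k$-by-block-transitive group have size $1$.
\end{thm}

The answer for $k=2$ needs some notation. If $G$ is of Lie type, let $\Fb$ be its underlying field; this is $\Fb_{q^2}$ for unitary groups and $\Fb_q$ otherwise. Let $p$ be the characteristic. For $Y \le G$, let $Y_0$ be the subgroup of elements of $Y$ induced by linear maps, and put $e_Y = |Y:Y_0|$.

If the socle is $\PSL_{n+1}(q)$ with $n \ge 2$, we take $\Omega_0$ to be the set of points of the projective $n$-space. A block stabilizer then has the form $W \rtimes \Gamma$, where its socle $W$ is a group of $q^n$ elations and $\SL_n(q) \le \Gamma \le \GaL_n(q)$. The projective determinant identifies $G_0/\PSL_{n+1}(q)$ with a subgroup $\Pdet(G)$ of $\Fb^*/\Fb^{*(n+1)}$.

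\begin{thm}[{\cite[Theorem 1.3]{Reid}}]\label{thm:main}
Let $G$ be a finite block-faithful $2$-by-block-transitive group with blocks of size $b \ge 2$, and put $L = G(\omega)$ and $H = G([\omega])$. Then the socle $S$ of $G$ is nonabelian simple, and $H$ is the only maximal subgroup of $G$ containing $L$. Up to permutation isomorphism, exactly one of the following holds.
\begin{enumerate}[(a)]
\item $S = \PSL_{n+1}(q)$ with $n \ge 2$ and $q>2$, and $L \ge W \rtimes \SL_n(q)$. Moreover $e_L = e_G$, and $b$ is a divisor of $q-1$ coprime to $|\Pdet(G)|$.
\item $S = \PSL_3(q)$, and $L$ has index $i \le 2$ in $G \cap (W \rtimes \GaL_1(q^2))$. Here $b = iq(q-1)/2$. There are at most three such subgroups $L$, and no two are conjugate in $G$.
\item $S$ has Lie rank $1$ and acts on $\Omega_0$ in the standard way. There are a subgroup $N \unlhd H$ containing $O_p(H \cap S)$ and elements $x,g \in H$ such that $L = N\grp{g}$ and $H/N = \grp{xN} \rtimes \grp{gN}$, with both factors of order $b$. Moreover $b$ divides $e_G$ and $|\Fb^*|$.
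\item The action is one of the eighteen in Table~\ref{tab:exc}.
\end{enumerate}
Conversely, all the actions in (a) and (d) are $2$-by-block-transitive. Those that occur in (b) and (c) are listed, and counted up to conjugacy, in Propositions~\ref{prop:singer} and~\ref{prop:rankone}.
\end{thm}

In (a), the group $W \rtimes \SL_n(q)$ is the soluble residual of $H$ unless $(n,q)=(2,3)$, in which case it has index $2$ and so equals $L$.

In Table~\ref{tab:exc}, the groups $\SL_2(3)$, $2.\Sym(4)$ and $\SL_2(5)$ are the preimages in $\SL_2(q)$ of $\Alt(4)$, $\Sym(4)$ and $\Alt(5)$. For such a group $R$, we write $R \circ C_z$ for the product of $R$ with the group of scalars of order $z$, and $\mathrm{N}(R)$ for the normalizer of $R$ in $\GaL_2(q)$. The pair $(\omega,\omega')$ is distant.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$G$ & $L$ & $G(\omega,\omega')$ & $|\Omega_0|$ & $b$ \\ \hline
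$\Mt_{11}$ & $\Alt(6)$ & $C_3^2 \rtimes C_2$ & $11$ & $2$ \\
$\PSL_5(2)$ & $W \rtimes \Alt(7)$ & $\PSL_3(2)$ & $31$ & $8$ \\ \hline
$\PSL_3(5)$ & $W \rtimes \mathrm{N}(\SL_2(3))$ & $C_4^2$ & $31$ & $5$ \\
$\PSL_3(5)$ & $W \rtimes (\SL_2(3) \circ C_4)$ & $C_2^2$ & $31$ & $10$ \\
$\PSL_3(5)$ & $W \rtimes \SL_2(3)$ & $\triv$ & $31$ & $20$ \\ \hline
$\PSL_3(7)$ & $W \rtimes 2.\Sym(4)$ & $C_3$ & $57$ & $14$ \\
$\PGL_3(7)$ & $W \rtimes (2.\Sym(4) \circ C_6)$ & $C_3^2$ & $57$ & $14$ \\ \hline
$\PSL_3(9)$ & $W \rtimes (\SL_2(5) \circ C_8)$ & $\Sym(3)^2$ & $91$ & $12$ \\
$\PGaL_3(9)$ & $W \rtimes \mathrm{N}(\SL_2(5))$ & $\Sym(3)^2 \times C_2$ & $91$ & $12$ \\ \hline
$\PSL_3(11)$ & $W \rtimes (\SL_2(5) \circ C_{10})$ & $C_5^2$ & $133$ & $22$ \\
$\PSL_3(11)$ & $W \rtimes \SL_2(5)$ & $\triv$ & $133$ & $110$ \\
$\PSL_3(11)$ & $W \rtimes \mathrm{N}(\SL_2(3))$ & $C_2^2$ & $133$ & $55$ \\
$\PSL_3(11)$ & $W \rtimes (\SL_2(3) \circ C_{10})$ & $\triv$ & $133$ & $110$ \\ \hline
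$\PGL_3(19)$ & $W \rtimes (\SL_2(5) \circ C_{18})$ & $C_3^2$ & $381$ & $114$ \\ \hline
$\PSL_3(23)$ & $W \rtimes (2.\Sym(4) \circ C_{22})$ & $\triv$ & $553$ & $506$ \\ \hline
$\PSL_3(29)$ & $W \rtimes (\SL_2(5) \circ C_{28})$ & $C_2^2$ & $871$ & $406$ \\
$\PSL_3(29)$ & $W \rtimes (\SL_2(5) \circ C_{14})$ & $\triv$ & $871$ & $812$ \\ \hline
$\PSL_3(59)$ & $W \rtimes (\SL_2(5) \circ C_{58})$ & $\triv$ & $3541$ & $3422$
\end{tabular}
\caption{The exceptional actions}\label{tab:exc}
\end{table}

Two further results of \cite{Reid} can be read off from the classification.

\begin{cor}\label{cor:intro}
Let $G$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item The socle of $H$ fixes every point of $[\omega]$.
\item $G$ is regular on distant pairs exactly in the six lines of Table~\ref{tab:exc} with $G(\omega,\omega') = \triv$, and in case (b) with $i=2$ and $|G| = |\PGL_3(q)|$.
\end{enumerate}
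\end{cor}

We end with some comments on the proof and on earlier work.

\begin{rem} \
\begin{enumerate}[(1)]
\item The new ingredient is Lemma~\ref{lem:count}: the block size divides the number of elements of any conjugacy class that take one given block to another. Applied to transpositions, $3$-cycles and symplectic transvections, it excludes the symmetric, alternating and symplectic groups. Applied to elations, it gives
\[
b \mid (q-1)q^{n-1}.
\]
This quickly yields $W \le L$, the bound $i \le 2$ in case (b), and the field sizes in Table~\ref{tab:exc}. A calculation with diagonal matrices then settles which candidates occur.

\item The proof in \cite{Reid} uses Hering's classification of transitive linear groups, factorization theorems for almost simple groups, a structure theorem for factorized abelian-by-cyclic groups, and subgroup and double coset computations in GAP. None of these is needed here. Like Reid, we start from the list of finite $2$-transitive groups. Our other inputs are classical theorems of Dickson, Higman and Hull--Dobell, and a few entries of the Atlas \cite{Atlas}.

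\item Several ideas are taken from \cite{Reid}, and are proved again below. They are the factorization criterion of Lemma~\ref{lem:criterion}, the outline of Proposition~\ref{prop:det}, the passage to $V/\grp{v_0,v_1}$ in Proposition~\ref{prop:high}, and the use of the Hull--Dobell theorem in rank $1$. The actions of permutation rank $3$, among them the first three lines of Table~\ref{tab:exc}, were classified earlier by Devillers, Giudici, Li, Pearce and Praeger \cite{DGLPP}. A geometric model for case (b), due to Van Maldeghem, is described in \cite{Reid}.

\item In the arXiv version of \cite{Reid}, case (c) says that $N$ contains $H \cap S$. This is a misprint: since $G = SL$, it would force $L=H$. The subgroup constructed in that paper contains $O_p(H \cap S)$, as stated above.
\end{enumerate}
\end{rem}

\paragraph{Structure of article}
Section 2 contains three general lemmas and the results that we quote. Section 3 treats the $2$-transitive groups family by family, and ends with the proofs of the statements above.

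\section{Preliminaries}

\subsection{General lemmas}

\begin{hyp}\label{hyp:basic}
The finite group $G$ acts faithfully and $2$-transitively on a set $\Omega_0$ of size $d$. Fix distinct $\alpha,\beta \in \Omega_0$ and an element $s \in G$ interchanging them. Put $H = G(\alpha)$ and $D = G(\alpha,\beta)$, and write $Y^s = sYs^{-1}$. Let $L$ be a subgroup of $H$ of index $b$, and put $K = L \cap D$.

Let $\Omega = G/L$, let $\omega$ be the trivial coset, and let $B_\gamma$ be the fibre of $\Omega \to \Omega_0$ over $\gamma$. We call $L$ \textbf{admissible} if $G$ is $2$-by-block-transitive on $\Omega$, with these fibres as blocks.
\end{hyp}

This hypothesis is in force from now on. Every action that we have to classify arises in this way.

\begin{lem}\label{lem:criterion}
The subgroup $L$ is admissible if and only if $L$ is transitive on $\Omega_0 \setminus \{\alpha\}$ and $D = KK^s$. If $L$ is admissible, then:
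\begin{enumerate}[(i)]
\item $|D:K| = b$, and the stabilizer $K \cap K^s$ of the distant pair $(\omega,s\omega)$ has order $|D|/b^2$;
\item $D = KN$ for every $s$-invariant $N \unlhd D$ such that $s$ centralizes $D/N$;
\item every proper subgroup of $G$ containing $L$ lies in $H$ and is admissible;
\item if $d \ge 3$, every $G$-conjugate of $L$ inside $H$ is an $H$-conjugate of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Admissibility means that $D$ is transitive on $B_\alpha \times B_\beta$. Now $D$ is transitive on $B_\alpha$ if and only if $H = DL$, that is, if and only if $L$ is transitive on $\Omega_0 \setminus \{\alpha\}$. In that case $D$ is also transitive on $B_\beta = sB_\alpha$. The stabilizers in $D$ of $\omega$ and $s\omega$ are $K$ and $K^s$, so the criterion and (i) follow. Part (ii) holds because $KN = K^sN$.

Suppose $L \le Y \le G$ and $Y \not\le H$. The $Y$-orbit of $\omega$ is a block of imprimitivity containing $\omega$ and $\Omega \setminus B_\alpha$. It contains more than half of $\Omega$, so it is $\Omega$, and $Y=G$. With the criterion, this gives (iii). For (iv), note that $L$ fixes no element of $\Omega_0$ other than $\alpha$.
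\end{proof}

For a union $\mathcal{C}$ of conjugacy classes of $G$, put
\[
\nu(\mathcal{C}) = |\{c \in \mathcal{C} \mid c\alpha = \beta\}|.
\]
Since $G$ is faithful and $2$-transitive, $\nu(\mathcal{C})>0$ whenever $\mathcal{C}$ has a nontrivial element.

\begin{lem}\label{lem:count}
If $L$ is admissible, then for every distant pair $(\omega_1,\omega_2)$, exactly $\nu(\mathcal{C})/b$ elements of $\mathcal{C}$ send $\omega_1$ to $\omega_2$. In particular, $b$ divides $\nu(\mathcal{C})$.
\end{lem}

\begin{proof}
By conjugation, the number of such elements is the same for all distant pairs. Summing it over the $b$ pairs $(\omega,\omega')$ with $\omega' \in B_\beta$ gives $\nu(\mathcal{C})$.
\end{proof}

\begin{cor}\label{cor:normal}
If $L$ is admissible and $\triv \ne N \unlhd G$, then $G = NL$. If also $b \ge 2$, then $G$ is almost simple.
\end{cor}

\begin{proof}
Taking $\mathcal{C} = N$ shows that $N$ is transitive on $\Omega$. If $N$ is abelian, it is regular on both $\Omega$ and $\Omega_0$, so $b=1$. By Burnside's theorem, a $2$-transitive group with no nontrivial abelian normal subgroup is almost simple.
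\end{proof}

We shall test the equation $D = KK^s$ with the following lemma.

\begin{lem}\label{lem:cycle}
Let $s$ be an automorphism of a finite group $T$. Let $T_0$ be an $s$-invariant abelian normal subgroup such that $T/T_0$ is cyclic of order $e$ and is centralized by $s$. Given $J \le T$, put $J_0 = J \cap T_0$ and $Q = T_0/J_0J_0^s$.
\begin{enumerate}[(i)]
\item If $T = JJ^s$, then $T = T_0J$.
\item Suppose that $g \in J$ generates $T$ modulo $T_0$. Then $T = JJ^s$ if and only if
\[
u \mapsto (g^sg^{-1})(gug^{-1})
\]
permutes $Q$ in a single cycle. In that case $|Q|$ divides $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. In (ii), both $J_0$ and $J_0^s$ are normal in $T$, and the coset space $T/J$ can be identified with $T_0/J_0$. We have $T = JJ^s$ if and only if $J^s = J_0^s\grp{g^s}$ is transitive on this space. The orbits of $J_0^s$ are the elements of $Q$, and $g^s$ permutes them as displayed, because $g^suJ = g^sug^{-1}J$. Finally, $(g^s)^e \in J_0^s$.
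\end{proof}

\subsection{Quoted results}\label{sec:quoted}

An almost simple $2$-transitive group is permutation isomorphic to one of the following; see \cite[Table 7.4]{Cameron} or \cite[\S7.7]{DM}.
\begin{enumerate}[(I)]
\item $\Alt(d)$ or $\Sym(d)$, for $d \ge 5$, in the natural action.
\item $\mathrm{Sp}_{2m}(2)$, for $m \ge 3$, on the quadratic forms of one type that polarize to the symplectic form.
\item $\PSL_2(11)$ of degree $11$, $\PGaL_2(8)$ of degree $28$, or a group in Table~\ref{tab:spor} below.
\item A group with socle $\PSL_2(q)$ ($q \ge 4$), $\PSU_3(q)$ ($q \ge 3$), ${}^2\mathrm{B}_2(q)$ ($q>2$) or ${}^2\mathrm{G}_2(q)$ ($q>3$), in the standard action.
\item A group between $\PSL_{n+1}(q)$ and $\PGaL_{n+1}(q)$, for $n \ge 2$, on projective points.
\end{enumerate}

\begin{thm}[Dickson \cite{Dickson}; see {\cite[Theorem D]{Faber}}]\label{thm:dickson}
Every subgroup of $\PGL_2(q)$ satisfies at least one of the following:
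\begin{itemize}
\item it fixes a point of the projective line;
\item it lies in the normalizer of a split or nonsplit torus, a dihedral group of order $2(q-1)$ or $2(q+1)$ respectively;
\item it is conjugate to $\PSL_2(q_0)$ or $\PGL_2(q_0)$, for a subfield $\Fb_{q_0}$;
\item it is isomorphic to $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$.
\end{itemize}
Each of the last three isomorphism types gives at most one conjugacy class.
\end{thm}

\begin{thm}[Higman \cite{Higman}]\label{thm:higman}
Let $n \ge 3$, and let $Y \le \PGaL_n(q)$ be transitive on the maximal flags of subspaces of $\Fb_q^n$. Then $Y \ge \PSL_n(q)$, or $(n,q,|Y|)$ is $(3,2,21)$ or $(3,8,657)$, or $(n,q) = (4,2)$ and $Y \cong \Alt(7)$.
\end{thm}

\begin{thm}[Hull--Dobell; see {\cite[\S3.2.1.2, Theorem A]{Knuth}}]\label{thm:HD}
The map $u \mapsto au+c$ on $\Zb/b\Zb$ is a $b$-cycle if and only if $c$ is coprime to $b$, every prime divisor of $b$ divides $a-1$, and $4 \mid a-1$ when $4 \mid b$.
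\end{thm}

\section{The classification}

\subsection{Symmetric, alternating and symplectic groups}

\begin{lem}\label{lem:altsp}
In cases (I) and (II), no proper subgroup of $H$ is admissible.
\end{lem}

\begin{proof}
Let $L$ be admissible. In $\Sym(d)$, one transposition sends $\alpha$ to $\beta$, so $b=1$ by Lemma~\ref{lem:count}.

In $\Alt(d)$, the $3$-cycles give $b \mid d-2$. For $d \ge 6$, the group $H = \Alt(d-1)$ has no proper subgroup of index less than $d-1$. For $d=5$, we have $b^2 \mid |D| = 3$.

In $\mathrm{Sp}_{2m}(2)$, the transvection $u \mapsto u + (u,v)v$ sends a quadratic form $\theta$ to $\theta + (1+\theta(v))(\,\cdot\,,v)$. If it sends $\alpha$ to $\beta$, then $\beta - \alpha = (\,\cdot\,,v)$, which determines $v$. So $\nu=1$ for the class of transvections, and $b=1$.
\end{proof}

\subsection{The isolated \texorpdfstring{$2$}{2}-transitive actions}

\begin{lem}\label{lem:spor}
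In case (III), the only proper admissible subgroup is $L = \Alt(6)$, for $\Mt_{11}$ of degree $11$. The stabilizer of a distant pair is then $C_3^2 \rtimes C_2$.
\end{lem}

\begin{proof}
Let $L<H$ be admissible. Then $b$ divides $b_0$, the largest integer whose square divides $|D|$. This excludes $\PSL_2(11)$ and $\PGaL_2(8)$, where $|D|$ is $6$ and $2$.

In the other cases $H$ has a simple subgroup $Y$ of index at most $2$. The last column of Table~\ref{tab:spor} lists the indices of maximal subgroups of $Y$ that do not exceed $b_0$. These data, and the class and character data below, are from \cite{Atlas}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
$G$ & $d$ & $Y$ & $|D|$ & $b_0$ & indices \\ \hline
$\Alt(7)$ & $15$ & $\PSL_3(2)$ & $12$ & $2$ & none \\
$\Mt_{11}$ & $11$ & $\Alt(6)$ & $72$ & $6$ & $6$ \\
$\Mt_{11}$ & $12$ & $\PSL_2(11)$ & $60$ & $2$ & none \\
$\Mt_{12}$ & $12$ & $\Mt_{11}$ & $720$ & $12$ & $11,12$ \\
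$\Mt_{22}$, $\Mt_{22}.2$ & $22$ & $\PSL_3(4)$ & $960$, $1920$ & $8$ & none \\
$\Mt_{23}$ & $23$ & $\Mt_{22}$ & $20160$ & $24$ & $22$ \\
$\Mt_{24}$ & $24$ & $\Mt_{23}$ & $443520$ & $24$ & $23$ \\
$\mathrm{HS}$ & $176$ & $\PSU_3(5)$ & $1440$ & $12$ & none \\
$\mathrm{Co}_3$ & $276$ & $\mathrm{McL}$ & $6531840$ & $432$ & $275$
\end{tabular}
\caption{The remaining groups in case (III)}\label{tab:spor}
\end{table}

Suppose $Y \not\le L$. Since $|Y:Y \cap L|$ divides $b$, either $G = \Mt_{11}$ and $b=6$, or $G = \Mt_{12}$ and $b=12$. In the first case $H = \Mt_{10}$ acts faithfully on six points, which is impossible because it has order $720$ and is not isomorphic to $\Sym(6)$. In the second case, the class of $495$ involutions moving eight points has $\nu = 495 \cdot 8/(12 \cdot 11) = 30$, which is not a multiple of $12$.

Hence $L=Y$ and $b=2$, so $G$ is $\Mt_{11}$ of degree $11$, $\Mt_{22}.2$, $\mathrm{HS}$ or $\mathrm{Co}_3$. Corollary~\ref{cor:normal} excludes $\Mt_{22}.2$, since there $Y \le \Mt_{22}$.

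For the other three groups, let $\lambda$ be the linear character of $H$ with kernel $Y$. The permutation character on $G/Y$ is $1_H^G + \lambda^G$, where $1_H^G$ has irreducible constituents of degrees $1$ and $d-1$. So $Y$ is admissible, or equivalently this action has rank $3$, exactly when the character $\lambda^G$ of degree $d$ is irreducible. The groups $\mathrm{HS}$ and $\mathrm{Co}_3$ have no irreducible character of degree $176$ and $276$ respectively. For $\Mt_{11}$, the character $\lambda^G$ has no trivial constituent, and every nontrivial irreducible character has degree at least $10$. Thus $\lambda^G$ is irreducible. The stabilizer of a distant pair is the subgroup of order $18$ in $D = C_3^2 \rtimes Q_8$.
\end{proof}

\subsection{Lie rank \texorpdfstring{$1$}{1}}

Suppose we are in case (IV), with socle $S$. Put $\kappa = q+1$ if $S$ is unitary, and $\kappa = 2$ otherwise. We use the standard description of these actions (see \cite[\S7.7]{DM}):
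\begin{itemize}
\item $H = P \rtimes D$, where $P = O_p(H \cap S)$ is regular on $\Omega_0 \setminus \{\alpha\}$.
\item The stabilizer of $\alpha$ and $\beta$ in $\Aut(S)$ is $\Fb^* \rtimes \Aut(\Fb)$.
\item $S \cap \Fb^*$ has index $\gcd(2,q-1)$ in $\Fb^*$ for $\PSL_2(q)$, index $\gcd(3,q+1)$ for $\PSU_3(q)$, and index $1$ otherwise.
\item We can choose $s \in S$ to centralize $\Aut(\Fb)$ and to act on $\Fb^*$ by $\lambda \mapsto \lambda^{1-\kappa}$.
\end{itemize}

Let $\mu$ generate $\Fb^*$, let $e = e_G$ and $a = |\Fb|^{1/e}$, and let $\phi$ be the field automorphism $\lambda \mapsto \lambda^a$. Then
\[
D = \grp{\mu^t, \mu^r\phi}, \qquad D_0 = D \cap \Fb^* = \grp{\mu^t}, \qquad 0 \le r < t,
\]
where $t$ is $1$ or a prime divisor of $\kappa$. Put $t' = t$ if $r \ne 0$, and $t'=1$ if $r=0$. Also put
\[
w = 1 + a + \dots + a^{e-1} = (|\Fb|-1)/(a-1).
\]

\begin{prop}\label{prop:rankone}
There is an admissible subgroup of index $b$ if and only if:
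\begin{enumerate}[(i)]
\item every prime divisor of $b$ divides $a-1$, and $4 \mid a-1$ when $4 \mid b$;
\item $b$ is coprime to $\kappa/t'$;
\item $t'b$ divides $w$.
\end{enumerate}
The admissible subgroups of index $b$ are then the groups $P \rtimes \grp{\mu^{tb}, \mu^m\phi}$ with $m \equiv r \pmod t$ and $\gcd(m,b)=1$. They form $\varphi(tb')/\varphi(t)$ conjugacy classes, where $b' = \gcd(a-1,b)$ and $\varphi$ is Euler's function. They have the structure stated in Theorem~\ref{thm:main}(c).
\end{prop}

\begin{proof}
We have $(\mu^m\phi)^s = \mu^{-\kappa m}\mu^m\phi$, so Lemma~\ref{lem:cycle} applies with $T=D$ and $T_0 = D_0$. If $L$ is admissible, then $D = D_0K$. Thus $b = |D_0:K_0|$ is coprime to $p$, and $P \le L$. Since $P$ is transitive on $\Omega_0 \setminus \{\alpha\}$, the admissible subgroups are exactly the groups $PK$ with $D = KK^s$.

The subgroups $K$ of index $b$ with $D = D_0K$ are the groups $\grp{\mu^{tb},g}$, where $g = \mu^m\phi$ with $m \equiv r \pmod t$, and
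\begin{equation}\label{eq:div}
tb \mid |\Fb|-1, \qquad tb \mid mw.
\end{equation}
The second condition says that $g^e = \mu^{mw}$ lies in $\grp{\mu^{tb}}$. The group $K$ determines $m$ modulo $tb$.

Here $K_0 = K_0^s$, so $Q \cong \Zb/b\Zb$, and the permutation in Lemma~\ref{lem:cycle} is $u \mapsto au - \kappa m/t$. By Theorem~\ref{thm:HD}, we have $D = KK^s$ if and only if (i) holds and $\kappa m/t$ is coprime to $b$. The latter is equivalent to (ii) together with $\gcd(m,b)=1$. Given these conditions, \eqref{eq:div} is equivalent to (iii). Indeed, if $r \ne 0$ then $m$ is coprime to $tb$, while if $r=0$ then $t$ is coprime to $b$ and divides both $m$ and $|\Fb|-1$.

Since $H = D_0L$, the $H$-conjugates of $L$ are its $D_0$-conjugates. Conjugation by $\mu^t$ changes $m$ by $t(1-a)$, so the classes correspond to the allowed residues of $m$ modulo $tb'$. The numbers $b$ and $b'$ have the same prime divisors, and if $t>1$ divides $b$ then $r \ne 0$. Hence there are $\varphi(tb')/\varphi(t)$ such residues.

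Finally, $K/K_0$ and $K^s/K_0$ are cyclic, so $K \cap K^s$ is normal in both $K$ and $K^s$, and hence in $D$. The quotient has order $b^2$. It is generated by the images of $x = \mu^t$ and $g$, each of which has order $b$. So we can take $N = P(K \cap K^s)$. Lemma~\ref{lem:cycle} gives $b \mid e$, and \eqref{eq:div} gives $b \mid |\Fb^*|$.
\end{proof}

\subsection{Projective spaces}

We now turn to case (V). Let $S = \PSL_{n+1}(q)$, and let $V$ be the natural module, with basis $v_0,\dots,v_n$. Take $\alpha = \grp{v_0}$ and $\beta = \grp{v_1}$. Let $s \in S$ send $v_0$ to $v_1$ and $v_1$ to $-v_0$, and fix the other basis vectors.

We represent each element of $H$ by the unique semilinear map that fixes $v_0$. Then $H = W \rtimes \Gamma$, where $W$ consists of the maps $v \mapsto v + f(v)v_0$ with $f \in (V/\alpha)^*$, and $\Gamma$ is the stabilizer of $V' = \grp{v_1,\dots,v_n} \cong V/\alpha$. Put $U = W \cap D$. The group $U^s$ lies in $\Gamma$, and both $U$ and $U^s$ are normal in $D$.

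The orbits of $W$ on $\Omega_0 \setminus \{\alpha\}$ are the lines through $\alpha$, with $\alpha$ removed. So for $A \le \Gamma$, the group $W \rtimes A$ is transitive on $\Omega_0 \setminus \{\alpha\}$ if and only if $A$ is transitive on the $1$-spaces of $V'$.

\begin{prop}\label{prop:elation}
If $L$ is admissible, then $b$ divides $(q-1)q^{n-1}$, and $L = W \rtimes A$ for some $A \le \Gamma$.
\end{prop}

\begin{proof}
We count the elations that send $\alpha$ to $\beta$. The centre must be one of the $q-1$ other points on the line $\alpha\beta$. The axis must be one of the $q^{n-1}$ hyperplanes that contain the centre but not $\alpha$. Each choice gives exactly one elation, so Lemma~\ref{lem:count} proves the first claim. In particular $b<|W|$, so $W \cap L \ne \triv$.

It remains to show that $L$ is irreducible on $W$ over $\Fb_p$. The trace form identifies $W$ with the $\Fb_p$-dual of $V/\alpha$, so we may consider $V/\alpha$ instead. The group $L$ is transitive on its $\ell = (q^n-1)/(q-1)$ one-dimensional $\Fb$-subspaces. Hence, if there is an invariant additive subgroup of order $p^j$, then $\ell$ divides $p^j-1$. If $1<p^j<q^n$, this gives
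\[
q^{n-1} < \ell \le \gcd(p^j-1,q^n-1) < q^{n/2},
\]
which is false for $n \ge 2$.
\end{proof}

From now on $L = W \rtimes A$, so that $b = |\Gamma:A|$ and $K = U \rtimes A(\beta)$. If the projective image of $A$ contains $\PSL_n(q)$, then $A \ge \SL_n(q)$. This is because $A_0$ is normal of index prime to $p$ in $A_0\Fb^*$, and $\SL_n(q)$ is generated by $p$-elements.

\begin{prop}\label{prop:det}
Suppose $A \ge \SL_n(q)$. Then $L$ is admissible if and only if $e_L = e_G$ and $b$ is coprime to $|\Pdet(G)|$. In that case $b$ divides $q-1$.
\end{prop}

\begin{proof}
Put $M = W \rtimes \SL_n(q)$. This is a normal subgroup of $H$, contained in $S$ and transitive on $\Omega_0 \setminus \{\alpha\}$. Thus $L = MK$.

If an element of $\SL(V)$ stabilizes $\alpha$ and $\beta$, we can make it fix $v_0$ by multiplying by some $\mathrm{diag}(\lambda,1,\lambda^{-1},1,\dots,1)$. Hence $S \cap D = (M \cap D)(M \cap D)^s$. Since $s$ centralizes $D/(S \cap D)$, it follows that $KK^s = K(S \cap D)$. As $G = SD$, we conclude that $L$ is admissible if and only if $G = SL$.

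Now $G = SL$ means that $e_L = e_G$ and that $L_0$ maps onto $\Pdet(G)$. If $e_L = e_G$, then $L_0/M$ has index $b$ in $H_0/M$, which is cyclic of order dividing $q-1$. A subgroup of index $b$ in a cyclic group maps onto a given quotient exactly when $b$ is coprime to the order of that quotient.
\end{proof}

\begin{prop}\label{prop:high}
Suppose $n \ge 3$ and $A \not\ge \SL_n(q)$. Then $L$ is admissible if and only if $G = \PSL_5(2)$ and $A \cong \Alt(7)$. This gives one conjugacy class, described in line 2 of Table~\ref{tab:exc}.
\end{prop}

\begin{proof}
Let $L$ be admissible. The element $s$ is trivial on $V/\grp{v_0,v_1}$. By Lemma~\ref{lem:criterion}(ii), the groups $K$ and $D$ therefore induce the same collineation group on this space. So $A$ is transitive on the $1$-spaces of $V'$, and $A(\beta)$ induces at least $\PSL_{n-1}(q)$ on $V'/\beta$. Thus $A$ is transitive on maximal flags, and Theorem~\ref{thm:higman} applies. The groups of orders $21$ and $657$ have point stabilizers of orders $3$ and $9$, too small to induce $\PSL_2(q)$. This leaves $\Alt(7) < \GL_4(2) \cong \Alt(8)$, which is unique up to conjugacy.

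Conversely, this group $A$ has index $8$, and is transitive on the $15$ points with $A(\beta) \cong \PSL_3(2)$. The normal $2$-subgroup $U^s \cap A$ of $A(\beta)$ is trivial. So $U^s$, which has order $8$, is regular on $B_\alpha \cong \Gamma/A$, while $U \le W$ is trivial on $B_\alpha$. Conjugation by $s$ exchanges these roles on $B_\beta$. Hence $U \times U^s$ is regular on $B_\alpha \times B_\beta$. So $L$ is admissible, and $K \cap K^s \cong D/UU^s \cong \PSL_3(2)$.
\end{proof}

\subsection{Projective planes}

Let $n=2$. Put $e = e_G$ and $t = |\PGL_3(q):G_0|$, so that $t \in \{1,3\}$ and $t \mid q-1$. Then $\Gamma_0$ consists of the elements of $\GL_2(q)$ with determinant in $\Fb^{*t}$. Its subgroup of scalars is $Z = \Fb^{*t}$, and $\Gamma_0/Z = \PGL_2(q)$.

We have $D = (U \times U^s) \rtimes T$, where $T$ consists of the diagonal semilinear maps in $G$. Write $(x,y,\sigma)$ for the $\sigma$-semilinear map that sends $v_0,v_1,v_2$ to $v_0,xv_1,yv_2$, and omit $\sigma$ when it is trivial. Then
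\begin{equation}\label{eq:torus}
T_0 = \{(x,y) \mid xy \in \Fb^{*t}\}, \qquad (x,y,\sigma)^s = (x^{-1},x^{-1}y,\sigma).
\end{equation}
In particular,
\begin{equation}\label{eq:scalars}
ZZ^s = \Fb^{*t} \times \Fb^{*t},
\end{equation}
which has index $t$ in $T_0$.

Let $J$ be the image of $A(\beta)$ in $T \cong D/UU^s$, and let $X = A_0Z/Z \le \PGL_2(q)$. Since $K \ge U$ and $K^s \ge U^s$, Lemma~\ref{lem:criterion} becomes
\begin{equation}\label{eq:plane}
L \text{ is admissible} \iff A \text{ is transitive on the projective line and } T = JJ^s.
\end{equation}

Identify $V'$ with $\Fb_{q^2}$ so that $v_1 = 1$, and put $A^* = \Gamma \cap \GaL_1(q^2)$.

\begin{lem}\label{lem:trichotomy}
If $L$ is admissible and $A \not\ge \SL_2(q)$, then one of the following holds.
\begin{enumerate}[(i)]
\item $A$ is conjugate in $\Gamma$ to a subgroup of $A^*$.
\item $X \cong \Alt(4)$ and $q \in \{5,11\}$; or $X \cong \Sym(4)$ and $q \in \{5,7,11,23\}$; or $X \cong \Alt(5)$ and $q \in \{9,11,19,29,59\}$.
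\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cycle}(i) we have $e_A = e$, so $|\Gamma_0:A_0| = b$, which divides $q(q-1)$. Hence $q+1$ divides $|X|$. Also $X \not\ge \PSL_2(q)$.

We apply Theorem~\ref{thm:dickson}. The divisibility rules out point stabilizers and groups over proper subfields. It rules out the split dihedral groups unless $q=3$, in which case they lie in nonsplit ones. For $\Alt(4)$, $\Sym(4)$ and $\Alt(5)$ it leaves the list in (ii).

Otherwise, after conjugating in $\Gamma_0$, the group $X$ normalizes $C = \Fb_{q^2}^*/\Fb^*$. We claim that $A$ normalizes $C$, which gives (i). For $q \le 3$ this is clear, as $A = A_0$. For $q \ge 4$, the group $X \cap C$ has order at least $(q+1)/2>2$. It is generated by the elements of $X$ of order greater than $2$, so $A$ normalizes it. Hence $A$ normalizes its centralizer in $\PGL_2(q)$, which is $C$.
\end{proof}

We take case (i) first. Since $\GaL_2(q) = \SL_2(q)\GaL_1(q^2)$, we have
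\[
|\Gamma:A^*| = q(q-1)/2.
\]
The group $A^* \cap \Fb_{q^2}^* = \grp{\rho}$ consists of the $t$-th powers, and $A^*/\grp{\rho}$ is cyclic of order $2e$. As $t$ is coprime to $q+1$, the group $\grp{\rho}$ is transitive on the projective line. So $Z = \grp{\rho^{q+1}}$, and we can choose $\gamma \in A^*(\beta)$ generating $A^*$ modulo $\grp{\rho}$. Then $A^*(\beta) = Z\grp{\gamma}$.

\begin{prop}\label{prop:singer}
If $t=3$ and $G$ is conjugate in $\PGaL_3(q)$ to a subgroup of $\mathrm{P}\Sigma\mathrm{L}_3(q)$, then no subgroup of $W \rtimes A^*$ is admissible. Otherwise, the admissible subgroups of $W \rtimes A^*$ are the groups $W \rtimes A$ where:
\begin{itemize}
\item $A = A^*$, with $b = q(q-1)/2$; or
\item $e$ is odd and $A = \grp{\rho,\gamma^2}$, with $b = q(q-1)$; or
\item $e$ and $q$ are odd and $A = \grp{\rho^2,\rho\gamma}$, with $b = q(q-1)$.
\end{itemize}
No two of these subgroups are conjugate in $G$.
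\end{prop}

\begin{proof}
Since $b$ must divide $q(q-1)$, we need only consider $|A^*:A| \le 2$. The subgroups of index $2$ are $\grp{\rho,\gamma^2}$ and, for odd $q$, also $\grp{\rho^2,\rho\gamma}$ and $\grp{\rho^2,\gamma}$. The last one contains $A^*(\beta)$, so it is intransitive. The other two are transitive, with $A(\beta) = Z\grp{\gamma^2}$, and they satisfy $T = T_0J$ exactly when $e$ is odd. This leaves the groups in the statement. For each of them we apply Lemma~\ref{lem:cycle}, with $g = (x,y,\sigma)$ the image of $\gamma$ or $\gamma^2$.

The linear elements of $A^*(\beta)$ have the form $\zeta \mapsto \lambda\zeta$ or $\zeta \mapsto \lambda\zeta^q$, with $\lambda \in \Fb^{*t}$. Their images in $T$ are $(\lambda,\pm\lambda)$. Since $Z \le J_0$, it follows from \eqref{eq:scalars} that $J_0J_0^s = \Fb^{*t} \times \Fb^{*t}$. So the first coordinate identifies $Q$ with $\Fb^*/\Fb^{*t}$. If $t=1$, then $L$ is admissible.

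Suppose $t=3$. By \eqref{eq:torus}, the permutation of $Q$ is $u \mapsto x^{-2}u^\sigma$. It is a $3$-cycle if and only if $\sigma$ is trivial on $Q$ and $x$ is not a cube.

We claim that $y/x$ is a cube whenever $\sigma$ is trivial on $Q$. The element $g$ is the image of a map $\zeta \mapsto x\zeta^\tau$, where $\tau \in \Aut(\Fb_{q^2})$ extends $\sigma$. Put $\delta = v_2 - v_2^q$, so that $\delta^2 \in \Fb^*$. From $xv_2^\tau \equiv yv_2 \pmod{\Fb}$ we get $y/x = \delta^\tau/\delta$. Hence $(y/x)^2 = (\delta^2)^\sigma/\delta^2$ is a cube, and the claim follows.

Thus $L$ is admissible if and only if $\sigma$ is trivial on $\Fb^*/\Fb^{*3}$ and $xy$ is not a cube. Now $G/S$ is generated by the element $(xy,\sigma)$ of
\[
\PGaL_3(q)/S = (\Fb^*/\Fb^{*3}) \rtimes \Aut(\Fb),
\]
and the condition says precisely that no conjugate of this element lies in $\Aut(\Fb)$.

For the last statement, by Lemma~\ref{lem:criterion}(iv) it suffices to distinguish the two subgroups of index $2$ up to conjugacy in $\Gamma$. The linear part of the first is $\grp{\rho}$. The linear part of the second is nonabelian, since it contains $\rho^2 \notin \Fb$ and a map $\zeta \mapsto \lambda\zeta^q$.
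\end{proof}

\subsection{The exceptional actions on planes}

We keep the notation of the previous subsection.

\begin{lem}\label{lem:linear}
Suppose $e=1$. Define homomorphisms on $T$ by $\xi(x,y) = x$ and $\eta(x,y) = y^2/x$. Then $T = JJ^s$ if and only if $\xi(J) = \Fb^*$ and $\eta(J) = \Fb^{*t}$.
\end{lem}

\begin{proof}
The group $T$ is abelian, with $\xi(T) = \Fb^*$ and $\eta(T) = \Fb^{*t}$. By \eqref{eq:torus}, $s$ inverts $\xi$ and fixes $\eta$, so the conditions are necessary. Conversely, $gg^s = (1,\eta(g))$ for all $g \in T$. So the second condition gives $\ker\xi \le JJ^s$, and the first then gives $JJ^s = T$.
\end{proof}

\begin{prop}\label{prop:exc}
Up to conjugacy, the admissible subgroups with $(q,X)$ as in Lemma~\ref{lem:trichotomy}(ii) are those in the last sixteen lines of Table~\ref{tab:exc}. The remaining entries of those lines are as stated.
\end{prop}

\begin{proof}
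By Theorem~\ref{thm:dickson}, the group $X$ is unique up to conjugacy in $\Gamma_0$. It lies in $\PSL_2(q)$, except when $X \cong \Sym(4)$ and $q \in \{5,11\}$. Let $R$ be the preimage in $\SL_2(q)$ of $X \cap \PSL_2(q)$, and let $z = |A \cap Z|$.

The group $A_1 = A \cap R\Fb^*$ satisfies $A_1\Fb^* = R\Fb^*$, so it contains the derived group $R'$, and $-1 \in R'$. Thus $A_1/R'$ is a subgroup of $R/R' \times \Fb^*/\{\pm1\}$ that projects onto the first factor. In every case the two factors have coprime orders. Hence $A_1 = R \circ C_z$, where $z$ is an even divisor of $(q-1)/t$.

\paragraph{$q$ prime and $X \le \PSL_2(q)$.}
Here $A = R \circ C_z$. In each case the number $m = \gcd(|R|,q(q-1))$, listed below, equals $|R|/(q+1)$. Since $|R(\beta)|$ divides $m$, the group $R$ is transitive on the projective line and $|R(\beta)| = m$. So $J$ is generated by $C_z$ and $\{(x,x^{-1}) \mid x^m=1\}$. By \eqref{eq:plane} and Lemma~\ref{lem:linear}, $L$ is admissible if and only if
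\[
\mathrm{lcm}(m,z) = q-1 \quad\text{and}\quad \mathrm{lcm}\Big(\frac{m}{\gcd(m,3)},\,z\Big) = \frac{q-1}{t}.
\]
The solutions are as follows; the case $t=3$ arises only for $q \in \{7,19\}$.
\[
\begin{array}{c|cccccccc}
q & 5 & 7 & 11 & 11 & 19 & 23 & 29 & 59 \\ \hline
|R| & 24 & 48 & 24 & 120 & 120 & 48 & 120 & 120 \\
m & 4 & 6 & 2 & 10 & 6 & 2 & 4 & 2 \\
z \text{ for } t=1 & 2,4 & 6 & 10 & 2,10 & 18 & 22 & 14,28 & 58 \\
z \text{ for } t=3 & & 2 & & & \text{none} & & &
\end{array}
\]

\paragraph{$X \cong \Sym(4)$ and $q \in \{5,11\}$.}
Here $R = \SL_2(3)$. If $q=5$, then some element of $A$ has nonsquare determinant, so $|A| \ge 4|R| = 96$. If $q=11$ and $L$ is admissible, then $b = 550/z$ divides $110$, so $z=10$. In both cases $A$ is the full preimage $\mathrm{N}(R)$ of $X$. The group $W \rtimes \mathrm{N}(R)$ is admissible, since it contains a subgroup found in the previous paragraph.

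\paragraph{$q=9$.}
Here $t=1$, $e \le 2$ and $A_0 = R \circ C_z$ with $R = \SL_2(5)$. The order of $R(\beta)$ divides $\gcd(120,72) = 24$. Its Sylow $2$-subgroups are cyclic, whereas those of $R$ are quaternion. So $R$ is transitive on the ten points, $|R(\beta)| = 12$, and the image of $R(\beta)$ in $T$ is $\{(x,x^{-1}) \mid x^4=1\}$.

If $z<8$, then $J_0$ and $J_0^s$ consist of pairs of squares. So $|Q| \ge 4>e$, and $L$ is not admissible by Lemma~\ref{lem:cycle}. If $z=8$, then $Q$ is trivial by \eqref{eq:scalars}, so $L$ is admissible exactly when $e_A = e$. The normalizer of $\Alt(5)$ in $\PGaL_2(9)$ is $\Sym(5)$, which is not contained in $\PGL_2(9)$. We therefore obtain $A = R \circ C_8$ for $e=1$, and $A = \mathrm{N}(R)$ for $e=2$.

\paragraph{The remaining entries.}
We now have all sixteen lines, with $b = q(q-1)(q^2-1)/(t|X|z)$. Put $c = q(q-1)/b$. By Lemma~\ref{lem:criterion}, the group $E = K \cap K^s$ has order $c^2e/t$.

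Let $q$ be prime. Then $|E|$ is prime to $p$, so $E$ embeds in $J \cap J^s$. Since $|J| = |A|/(q+1) = (q-1)c/t$, the group $J \cap J^s$ has order $|J|^2/|T| = c^2/t$, and so $E \cong J \cap J^s$. For $t=3$ this order is $3$. For $t=1$, the equality $\xi(J) = \Fb^*$ gives $J \cong C_{q-1} \times C_c$. So $J$ and $J^s$ both contain the subgroup $C_c^2$ of $T$, and $E \cong C_c^2$.

For $G = \PSL_3(9)$ we have $|E|=36$ and $E \cap UU^s = (U \cap K^s) \times (U^s \cap K) \cong C_3^2$. The quotient embeds in $J \cap J^s = \{(\pm1,\pm1)\}$. As $(x,y)$ acts on $U$ and $U^s$ by the scalars $1/y$ and $x/y$, we get $E \cong \Sym(3)^2$. For $G = \PGaL_3(9)$, the group $E$ contains this copy of $\Sym(3)^2$ with index $2$ and normalizes both factors $C_3$. It therefore induces only inner automorphisms of $\Sym(3)^2$, and $E \cong \Sym(3)^2 \times C_2$.
\end{proof}

\subsection{Proofs of the main theorems}

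\begin{proof}[Proof of Theorem~\ref{thm:main}]
The subgroup $L$ is admissible. The opening assertions follow from Corollary~\ref{cor:normal} and Lemma~\ref{lem:criterion}(iii), so $G$ is in one of the cases (I)--(V). Lemma~\ref{lem:altsp} excludes (I) and (II). In case (III), Lemma~\ref{lem:spor} gives line 1 of Table~\ref{tab:exc}. In case (IV), Proposition~\ref{prop:rankone} gives (c).

In case (V), we have $L = W \rtimes A$ by Proposition~\ref{prop:elation}. If $A \ge \SL_n(q)$, then Proposition~\ref{prop:det} gives (a), with $q>2$ because $b \mid q-1$. If not, then for $n \ge 3$ Proposition~\ref{prop:high} gives line 2 of the table. For $n=2$, Lemma~\ref{lem:trichotomy} and Propositions~\ref{prop:singer} and~\ref{prop:exc} give (b) or one of the other sixteen lines.

Each of these results also proves its converse. The cases are mutually exclusive: they are separated by the action on $\Omega_0$ and, for $n=2$, by the isomorphism type of $X$.
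\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that the blocks have size $b \ge 2$. Then Theorem~\ref{thm:main} applies, and $G$ is $3$-transitive on $\Omega_0$. So either $G = \Mt_{11}$ and $b=2$, or $G$ has socle $\PSL_2(q)$. The stabilizer $Y$ of three blocks must be transitive on their Cartesian product, which has $b^3$ elements.

For $\Mt_{11}$, the group $Y \cong Q_8$ acts on this product through an elementary abelian quotient, of order at most $4$. For socle $\PSL_2(q)$, the group $Y$ is cyclic. Being transitive on each of the three blocks, it acts on the product through its quotient of order $b$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
(i) It suffices to show that the socle of $H$ lies in $L$. In case (V) this socle is $W$, and for $\Mt_{11}$ it is $\Alt(6)$. In case (IV), a minimal normal subgroup of $H$ either lies in $P$ or centralizes $P$. Either way it is semiregular on $\Omega_0 \setminus \{\alpha\}$, so it is a $p$-group. It therefore lies in $L$, since $p \nmid b$.

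(ii) The action on distant pairs is regular exactly when $|D| = b^2$. In case (a), $p$ divides $|D|$ but not $b$. In case (c), we have $|D| = e(|\Fb|-1)/t > e^2 \ge b^2$. In case (b), $|D|/b^2 = 4e/(i^2t)$, which equals $1$ exactly when $i=2$ and $e=t$. Case (d) is read from Table~\ref{tab:exc}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cameron} P.~J. Cameron, \emph{Permutation Groups}, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DGLPP} A. Devillers, M. Giudici, C.~H. Li, G. Pearce and C.~E. Praeger, On imprimitive rank 3 permutation groups, \emph{J. London Math. Soc. (2)} 84 (2011), 649--669.

\bibitem{Dickson} L.~E. Dickson, \emph{Linear Groups with an Exposition of the Galois Field Theory}, Teubner, 1901.

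\bibitem{DM} J.~D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Faber} X. Faber, Finite $p$-irregular subgroups of $\PGL_2(k)$, \emph{La Matematica} 2 (2023); arXiv:1112.1999.

\bibitem{Higman} D.~G. Higman, Flag-transitive collineation groups of finite projective spaces, \emph{Illinois J. Math.} 6 (1962), 434--446.

\bibitem{Knuth} D.~E. Knuth, \emph{The Art of Computer Programming, Vol. 2: Seminumerical Algorithms}, 3rd ed., Addison-Wesley, 1997.

\bibitem{Reid} C.~D. Reid, Multiple transitivity except for a system of imprimitivity, \emph{J. Group Theory} 27 (2024), 651--712; arXiv:2211.06848.

\end{thebibliography}

\end{document}
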